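\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem*{teo}{Theorem}
\newtheorem*{co}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Boundary regularity]{A short proof of the boundary regularity of rotating vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that a rotating vortex patch (or V-state)
bounded by a $C^1$ Jordan curve has real analytic boundary. This
contains the theorem of Hmidi, Mateu and Verdera on the $C^\infty$
regularity of V-states close to the circle. The proof consists in
solving the ordinary differential equation of the boundary curve in
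the imaginary direction and then applying Schwarz reflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a planar ideal incompressible fluid the vorticity $\omega$ and the
velocity $v=v_1+iv_2$ satisfy
\begin{equation}\label{euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad
v(z,t)=\frac{i}{2\pi}\int_\C\frac{\omega(\xi,t)}{\overline z-\overline\xi}\,dA(\xi),
\end{equation}
where $dA$ is area measure. If the initial vorticity is the
characteristic function of a bounded domain $D$, then \eqref{euler}
has a unique weak solution of the form $\chi_{D_t}$, called a vortex
patch; see \cite[Chapter 8]{MB}. One says that $D$ is a rotating vortex
patch, or a V-state, when $D_t=e^{i\Omega t}D$ for some real number
$\Omega$. Discs and Kirchhoff's ellipses are the classical examples.
V-states with $m$-fold symmetry were computed by Deem and Zabusky
\cite{DZ} and obtained by bifurcation from the disc by Burbea
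\cite{B}, whose argument was completed in \cite{HMV}. A recent account
of the subject is \cite{H2}.

The main result of Hmidi, Mateu and Verdera \cite[Theorem 2]{HMV} is
that an $m$-fold V-state of class $C^{1+\alpha}$ has $C^\infty$
boundary if its exterior conformal mapping is close to the identity in
the $C^1$ norm. Their proof gains one derivative at a time. It uses
H\"older estimates for a sequence of singular integrals and the
Kellogg--Warschawski Theorem. Castro, C\'ordoba and G\'omez-Serrano
\cite{CCG} obtained analytic V-states near the disc by bifurcating in
spaces of analytic functions. Hassainia, Masmoudi and Wheeler
\cite[Theorem 5.10]{HMW} observed that any sufficiently smooth V-state
is analytic. They exclude stagnation points on the boundary by Hopf's
lemma and then invoke a free boundary theorem of Kinderlehrer,
Nirenberg and Spruck \cite{KNS}, which rests on the hodograph transform
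and on the regularity theory of nonlinear elliptic systems. Wang, Zhang
and Zhou \cite{WZZ}, also by free boundary methods, proved that a
Lipschitz V-state is smooth except at finitely many right-angle
corners.

In this paper we go from $C^1$ to real analytic in one step, without
any assumption of symmetry or of closeness to the disc. In view of
\cite{HMW,WZZ}, the novelty lies in the proof and not in the
conclusion. We use no singular integrals, no boundary regularity
theory for conformal mappings or elliptic equations, and no induction.
The tools are the maximum principle, the existence and differentiable
dependence on the data of solutions of ordinary differential
equations, the theorems of Arzel\`a--Ascoli and Morera, and the Schwarz
reflection principle.

The idea of proving analyticity at a free boundary by solving a complex
ordinary differential equation and then reflecting is due to Lewy
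\cite{L1,L2}. We apply it directly to the graph of the boundary, using
the two sides of the curve at once. What makes this work is that the
jump of the vorticity is constant, so that the error in the
Cauchy--Riemann equation solves a linear equation with a bounded
coefficient (Lemma \ref{error}). As far as we know this argument has
not appeared before. The preliminary step on stagnation points follows
the plan of \cite{HMW}, with a standard barrier in place of Hopf's
lemma, and the case $\Omega=1/2$ is due to Hmidi \cite{H1}.

Section 2 recalls the equation of V-states. In section 3 we prove the
theorem and deduce the result of \cite{HMV}. Throughout,
$\partial=\frac12(\partial_x-i\partial_y)$ and
$\overline\partial=\frac12(\partial_x+i\partial_y)$, variables written
as subscripts denote partial derivatives, and $C$ is a constant whose
value is irrelevant.

\section{The equation of V-states}

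Let $D$ be the domain enclosed by a $C^1$ Jordan curve. For
$\Omega\in\R$ set $\lambda=1-2\Omega$ and consider the stream function
in the rotating frame,
$$
\Psi(z)=\frac1{2\pi}\int_D\log|z-\xi|\,dA(\xi)-\frac\Omega2|z|^2 .
$$
This function is of class $C^1$ in the plane and smooth off
$\partial D$, and
\begin{equation}\label{laplace}
\Delta\Psi=\lambda\quad\text{in } D,\qquad
\Delta\Psi=\lambda-1\quad\text{in } \C\setminus\overline D .
\end{equation}
Moreover
\begin{equation}\label{cauchy}
4\,\partial\Psi(z)=\mathcal C(z)-2\Omega\overline z,\qquad
\mathcal C(z)=\frac1\pi\int_D\frac{dA(\xi)}{z-\xi}.
\end{equation}
We will need the well known fact that, for each $0<\beta<1$,
\begin{equation}\label{holder}
|\mathcal C(z)-\mathcal C(z')|\le C|z-z'|^\beta,\qquad z,z'\in\C .
\end{equation}
To see it, let $d$ be the smaller of $|z-\xi|$ and $|z'-\xi|$. The
larger is at least $d^\beta(|z-z'|/2)^{1-\beta}$, and so
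$|(z-\xi)^{-1}-(z'-\xi)^{-1}|\le2|z-z'|^\beta d^{-1-\beta}$. The
integral of $d^{-1-\beta}$ over $D$ is bounded independently of $z$
and $z'$, because $1+\beta<2$.

The patch $D$ rotates with angular velocity $\Omega$ exactly when the
relative velocity $v-i\Omega z=\nabla^\perp\Psi$ is tangent to
$\partial D$, that is, when
\begin{equation}\label{vstate}
\Psi\ \text{ is constant on }\ \partial D .
\end{equation}
This is the equation of V-states. Burbea's equation, with which
\cite{HMV} works, is \eqref{vstate} written in terms of the exterior
conformal mapping of $D$. We subtract a constant from $\Psi$ so that
$\Psi=0$ on $\partial D$.

\section{Boundary analyticity of rotating vortex patches}

\begin{teo}
Let $D$ be a V-state whose boundary is a Jordan curve of class $C^1$.
Then $\partial D$ is real analytic.
\end{teo}

\begin{proof}[Outline of the proof]
Locally $\partial D$ is a graph $y=g(x)$, and \eqref{vstate} says that
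$\Psi_x+\Psi_y\,g'=0$. We first check that $\nabla\Psi\ne0$ on
$\partial D$, so that this is a non-degenerate differential equation
for $g$. Its coefficients are not analytic, but by \eqref{laplace} they
extend holomorphically to a wedge in $\C^2$ whose edge is the curve. We
solve the equation along vertical segments of the complex $x$-plane,
starting at height $\varepsilon$ above the real axis. The solution
stays in the wedge, and as $\varepsilon\to0$ we obtain a holomorphic
function with real boundary values $g$. Reflection then shows that $g$
is analytic.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsection{There are no stagnation points on the boundary}

\begin{lemma}\label{hopf}
Either $D$ is a disc or $\nabla\Psi$ does not vanish on $\partial D$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=0$. Then $\Psi$ is harmonic in $D$, hence zero on
$\overline D$, and \eqref{cauchy} gives $\mathcal C(z)=\overline z$ on
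$\partial D$. The function $z\,\mathcal C(z)$ is holomorphic outside
$\overline D$, including at $\infty$, and has the real boundary values
$|z|^2$. By the maximum principle its imaginary part vanishes, and so
it is constant. Thus $\partial D$ is a circle.

Suppose that $\lambda\ne0$ and set $u=-\Psi/\lambda$. Since
$\Delta u=-1$ in $D$ and $u=0$ on $\partial D$, we have $u>0$ in $D$.
Given a point of $\partial D$, take it as the origin and the inner
normal as the positive real axis. For small $\rho$ the closure of the
sector $S=\{0<|z|<\rho,\ |\arg z|<\pi/3\}$ is contained in
$D\cup\{0\}$. The harmonic function $h=\re z^{3/2}$ vanishes on the two
straight sides of $S$, and $u$ has a positive minimum on the circular
side. Hence $u\ge\kappa h$ on $\partial S$ for some $\kappa>0$. As $u$
is superharmonic, the same inequality holds in $S$. In particular
$u(r)\ge\kappa r^{3/2}$ for $0<r<\rho$. If $\nabla u(0)$ were zero,
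\eqref{cauchy} and \eqref{holder} with $\beta=2/3$ would give
$u(r)\le Cr^{5/3}$, which is impossible for small $r$.
\end{proof}

There is nothing to prove for a disc, so we fix a point of $\partial D$
at which $\nabla\Psi\neq0$. Translations and rotations of the
coordinates preserve \eqref{laplace} and \eqref{vstate}, which together
with $\Psi\in C^1$ are all we use from now on. We may therefore assume
that the point is the origin and that, near it, $D=\{y>g(x)\}$, with
$g\in C^1$ and $g(0)=g'(0)=0$. Differentiating $\Psi(x,g(x))=0$ we get
\begin{equation}\label{real}
\Psi_x(x,g(x))+\Psi_y(x,g(x))\,g'(x)=0 .
\end{equation}
In particular $\Psi_x(0)=0$ and $\Psi_y(0)\ne0$.

\subsection{The equation in the complex domain}

Put $a=\lambda/4$, $b=(\lambda-1)/4$ and
$$
A(z)=\partial\Psi(z)-a\overline z,\qquad
B(w)=(\overline\partial\Psi)(\overline w)-b\overline w .
$$
Both functions are continuous in the plane. By \eqref{laplace}, $A$ is
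holomorphic where $z\in D$ and $B$ is holomorphic where
$\overline w\notin\overline D$. We now replace $(x,y)$ by a pair of
complex variables $(\zeta,\eta)$, write $z=\zeta+i\eta$ and
$w=\zeta-i\eta$, and define
$$
M=\big(A(z)+aw\big)+\big(B(w)+bz\big),\qquad
N=i\big(A(z)+aw\big)-i\big(B(w)+bz\big).
$$
If $(\zeta,\eta)=(x,y)$ is real, then $w=\overline z$ and the two
brackets are $\partial\Psi(z)$ and $\overline\partial\Psi(z)$. Hence
\begin{equation}\label{restriction}
M=\Psi_x,\qquad N=\Psi_y\qquad\text{on }\R^2 .
\end{equation}
The functions $M$ and $N$ are continuous on $\C^2$ and holomorphic in
the open set
$$
W=\{(\zeta,\eta): z\in D,\ \overline w\notin\overline D\}.
$$
In $W$ one has $N_\zeta=i(A'+a-B'-b)$ and $M_\eta=i(A'-a-B'+b)$, so that
\begin{equation}\label{curl}
N_\zeta-M_\eta=2i(a-b)=\frac i2 .
\end{equation}

Since $M(0,0)=0$ and $N(0,0)\ne0$, there are $\delta>0$ and $c>0$ such
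that
\begin{equation}\label{small}
|N|\ge c,\qquad |M/N|\le\tfrac12\qquad\text{for }|\zeta|,|\eta|\le3\delta .
\end{equation}
We take $\delta$ so small that, in addition, the description
$D=\{y>g(x)\}$ is valid in the disc $|z|<7\delta$ and $|g'|\le1/2$ on
$[-7\delta,7\delta]$. Consider the wedge
$$
K=\{(x+is,\eta): |x|\le\delta,\ 0<s\le2\delta,\ |\eta-g(x)|\le s/2\},
$$
on which \eqref{small} holds. We claim that $K\subset W$. Indeed, at a
point of $K$ write $\eta=g(x)+\sigma$, with $|\sigma|\le s/2$. Then
$$
z=x+ig(x)+is+i\sigma,\qquad \overline w=x+ig(x)-is+i\overline\sigma .
$$
Thus $z$ is reached from the boundary point $x+ig(x)$ by moving at
least $s/2$ upwards and at most $s/2$ sideways. Since $|g'|\le1/2$, it
lies strictly above the graph. For the same reason $\overline w$ lies
strictly below the graph.

\subsection{Solving in the imaginary direction}

A holomorphic extension $G(x+it)$ of $g$ ought to satisfy $M+NG'=0$,
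and therefore $G_t=-iM/N$. We use this as a definition. For
$0<\varepsilon<\delta$ and $|x|\le\delta$ let $G=G^\varepsilon(x,t)$ be
the solution of the ordinary differential equation in $t$
\begin{equation}\label{ode}
iM+NG_t=0,\qquad G(x,0)=g(x).
\end{equation}
Here and below $M$, $N$ and their derivatives are evaluated at
$(x+i(t+\varepsilon),G(x,t))$.

As long as this point is in $K$ we have $|G_t|\le1/2$, by
\eqref{small}, and so
$$
|G(x,t)-g(x)|\le t/2<(t+\varepsilon)/2 .
$$
Hence for $0\le t\le\delta$ the point cannot leave $K$, and it stays in
a compact subset of $W$ near which $M/N$ is smooth. It follows that $G$
is defined on the whole rectangle $R=[-\delta,\delta]\times[0,\delta]$.
Since $g\in C^1$, differentiable dependence on the data gives
$G\in C^1(R)$. Then $G_t=-iM/N$ is also in $C^1(R)$, and so
$\partial_tG_x$ exists and equals $\partial_xG_t$.

\begin{lemma}\label{error}
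As $\varepsilon\to0$, $G^\varepsilon_x+iG^\varepsilon_t$ tends to $0$
uniformly on $R$.
\end{lemma}

\begin{proof}
Set $E=M+NG_x$. By \eqref{ode}, $E=N(G_x+iG_t)$. We differentiate $E$
with respect to $t$ and \eqref{ode} with respect to $x$:
\begin{align*}
E_t&=iM_\zeta+M_\eta G_t+(iN_\zeta+N_\eta G_t)G_x+NG_{xt},\\
0&=iM_\zeta+iM_\eta G_x+(N_\zeta+N_\eta G_x)G_t+NG_{xt}.
\end{align*}
Subtracting and using \eqref{curl} we obtain
$$
E_t=i(N_\zeta-M_\eta)(G_x+iG_t)=-\frac{E}{2N}.
$$
Since $|N|\ge c$, this yields $|E(x,t)|\le e^{\delta/(2c)}|E(x,0)|$ on
$R$. Finally,
$$
E(x,0)=M(x+i\varepsilon,g(x))+N(x+i\varepsilon,g(x))\,g'(x)
$$
tends to $0$ uniformly for $|x|\le\delta$, by the continuity of $M$ and
$N$, \eqref{restriction} and \eqref{real}. Therefore $E/N\to0$
uniformly on $R$.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{error} and the bound $|G^\varepsilon_t|\le1/2$, the
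gradients of the functions $G^\varepsilon$ are uniformly bounded on $R$
for small $\varepsilon$. All these functions equal $g$ on the lower
side of $R$. By the Arzel\`a--Ascoli Theorem they converge uniformly,
along a sequence $\varepsilon\to0$, to a continuous function $G^0$ on
$R$ with $G^0(x,0)=g(x)$. For each rectangle $R'\subset R$, Green's
formula and Lemma \ref{error} give
$$
\int_{\partial R'}G^\varepsilon\,(dx+i\,dt)
=i\iint_{R'}(G^\varepsilon_x+iG^\varepsilon_t)\,dx\,dt\longrightarrow0 .
$$
By Morera's Theorem, $G^0$ is a holomorphic function of $x+it$ in the
interior of $R$. It is real on the lower side, so by the Schwarz
reflection principle it extends holomorphically across
$(-\delta,\delta)$. Hence $g$ is real analytic on this interval, and
the Theorem is proved. \qed

\subsection{V-states close to the circle}

We now recover \cite[Theorem 2]{HMV}. Let $\T$ be the unit circle and
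let $f\in C^1(\T)$ have vanishing Fourier coefficients at positive
frequencies, so that $f$ extends to a bounded holomorphic function on
$\{|z|>1\}$. Put $\Phi(z)=z+f(z)$ and $D=\C\setminus\Phi(\{|z|\ge1\})$.
The theorem of \cite{HMV} asserts that for each $m\ge3$ there is
$\epsilon_0(m)>0$ such that $\partial D$ is of class $C^\infty$
whenever $f$ lies in the unit ball of $C^{1+\alpha}(\T)$, $D$ is an
$m$-fold V-state and $\|f\|_{C^1(\T)}<\epsilon_0(m)$. The next
statement shows that one can take $\epsilon_0(m)=1$ for all $m$,
whatever the angular velocity.

\begin{co}
If $\|f'\|_{L^\infty(\T)}<1$ and $D$ is a V-state, then $\partial D$ is
real analytic, and in particular of class $C^\infty$.
\end{co}

\begin{proof}
Let $k=\|f'\|_{L^\infty(\T)}$. The function $f(1/z)$ is holomorphic in
the unit disc, where by the maximum principle its derivative is bounded
by $k$. Hence
\begin{equation}\label{bilip}
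|\Phi(z)-\Phi(w)-(z-w)|\le k\Big|\frac1z-\frac1w\Big|\le k|z-w|,
\qquad |z|,|w|\ge1 .
\end{equation}
Thus $\Phi$ is injective on $\{|z|\ge1\}$ and $\Phi'\neq0$ on $\T$. So
$D$ is the domain enclosed by the $C^1$ Jordan curve $\Phi(\T)$, and
the Theorem applies.
\end{proof}

\begin{remark}
The $C^1$ hypothesis can be weakened. Let $D$ be any Jordan domain,
other than a disc, which satisfies \eqref{vstate}, and let
$z_0\in\partial D$ be the vertex of a sector of opening
$\theta\in(\pi/2,\pi)$ whose closure lies in $D\cup\{z_0\}$. The proof
of Lemma \ref{hopf}, with $h=\re z^{\pi/\theta}$ and
$\pi/\theta-1<\beta<1$, gives $\nabla\Psi(z_0)\ne0$. In a small box
around $z_0$ the set $\{\Psi=0\}$ is then a $C^1$ graph, which divides
the box into two connected parts disjoint from $\partial D$. Since
$z_0$ is a limit of points of $D$ and of exterior points, one part lies
in $D$ and the other outside $\overline D$. Hence $\partial D$ is this
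graph near $z_0$, and subsections 3.2--3.4 show that it is analytic
there. The number $\pi/2$ cannot be lowered, because V-states with
right-angle corners exist \cite{HTZ}.

In particular the Corollary remains true when $f$ is merely Lipschitz,
provided $k<1/\sqrt2$. In that case \eqref{bilip} shows that $\Phi$ is
bilipschitz and turns each chord by at most $\arcsin k<\pi/4$, so that
every point of $\partial D$ is the vertex of an interior sector of any
opening less than $\pi-2\arcsin k$.
\end{remark}

\end{document}
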